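\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Classification of separability preserving holonomic Dirac reductions of Benenti systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all holonomic constraints, in the regular region of a Benenti system, that keep all its potentials separable. Codimension and signature are arbitrary. Besides the coordinate submanifolds there is a further family, on which the nonconstant separation coordinates form complete fibres of one rational function. The reduced systems are again quasi-bi-Hamiltonian chains of Benenti type. Under any other constraint, a generic potential of the class leaves no first integral polynomial in the momenta except the polynomials in the energy. Two examples are given.
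\end{abstract}

\section{Introduction}

A particle confined to an ellipsoid moves in a separable way under every potential that separates in the confocal coordinates of the surrounding space (see e.g. \cite{Woj}). A general setting for this fact is the class of Benenti systems, whose separation coordinates are the eigenvalues of a special conformal Killing tensor $L$ on an $n$-dimensional manifold \cite{Ben,Bl,IMM,BoM}. B\l aszak and Marciniak \cite{BM} asked which holonomic constraints preserve the separability of these systems. They proved that setting one eigenvalue equal to zero does so. When the $n$ functions defining the metric coincide, they also carried out this reduction in the original coordinates. They left open the description of all such constraints.

Later work developed the reduction procedure itself \cite{MB1,BM2,MB2} and found sufficient conditions for reduced Poisson structures to be compatible \cite{DKV,MP}. The reduction of \cite{BM} can be iterated, and in Euclidean space this leads to intersections of confocal quadrics, whose geodesic flows are studied in \cite{Bel}. We know of no earlier converse to these constructions.

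In this article we give the classification. We call a submanifold $\Sigma$ of dimension $k\geq2$ separability preserving if all Benenti potentials remain separable on it, as they do in \cite{BM}. We show that this happens if and only if on $\Sigma$
\begin{equation}
\det(\xi I-L)=C(\xi)\prod_{i=1}^{k}\bigl(A(\xi)-u^{i}B(\xi)\bigr),\label{factor}
\end{equation}
where $A,B,C$ are polynomials with constant coefficients, $\deg B<\deg A$, and the $u^{i}$ are coordinates on $\Sigma$. The reduction of \cite{BM} and its iterates have $\deg A=1$. To our knowledge the reductions with $\deg A\geq2$ are new. We also show that there is no intermediate case: if (\ref{factor}) fails, then for a generic Benenti potential no additional polynomial integral, of any degree, exists on $\Sigma$.

Sections 2 and 3 collect what we need on Dirac reduction and on Benenti systems. In Section 4 we reduce the chain and its Poisson pencil to the submanifolds (\ref{factor}). In Section 5 we prove that these are the only constraints on which the potentials separate in common coordinates, and that $2n$ potentials suffice as a test (Theorem \ref{main}). In Section 6 we prove the statement about polynomial integrals (Theorem \ref{nothing}), which makes no assumption about coordinates. Section 7 contains the examples.

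We first fix some conventions. All objects are smooth and metrics may have any signature. A \emph{Poisson pencil} is a family $\theta_{1}-\xi\theta_{0}$ of Poisson tensors. A \emph{box} is a nonempty chart whose image is a product of open intervals. Given finitely many continuous tensor fields on a box, there is a smaller box on which each of them vanishes either identically or nowhere. We refer to the passage to such a box as \emph{shrinking}.

\section{Dirac reduction on holonomic constraints}

Let $(Q,g)$ be a pseudo-Riemannian manifold of dimension $n$, and let $\theta_{0}$ be the canonical Poisson tensor on $T^{\ast}Q$. By a \emph{constraint} we mean a connected submanifold $\Sigma\subset Q$ of dimension $k\geq2$ with nondegenerate induced metric. The phase space of the constrained motion is
\[
\mathcal{S}=\{(q,gX):q\in\Sigma,\ X\in T_{q}\Sigma\}\subset T^{\ast}Q.
\]
If $\Sigma$ is given by independent equations $\varphi(q)=0$, then $\mathcal{S}$ is given by these equations together with their $g$-consequences $g^{-1}(d\varphi,p)=0$.

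We use the standard symplectic description of Dirac's bracket \cite{Dirac}. For an invertible Poisson tensor $\theta$, the matrix of brackets of the defining functions of $\mathcal{S}$ is invertible exactly where the two-form $\theta^{-1}|_{\mathcal{S}}$ is nondegenerate. The Dirac reduction of $\theta$ is then
\begin{equation}
\bigl(\theta^{-1}|_{\mathcal{S}}\bigr)^{-1}.\label{dirac}
\end{equation}
Restriction of covectors identifies $\mathcal{S}$ with $T^{\ast}\Sigma$ and matches the Liouville forms. Hence $\theta_{0}$ reduces to the canonical tensor $\tilde{\theta}_{0}$ of $T^{\ast}\Sigma$. A Hamiltonian $g^{-1}(p,p)+V$ reduces to $E+V|_{\Sigma}$, where $E=\langle p,p\rangle$ and $\langle\cdot,\cdot\rangle$ is the induced scalar product on $T^{\ast}\Sigma$.

At each point of $\mathcal{S}$ the reduction of a pencil $\theta-\xi\theta_{0}$ exists for large $\xi$ and is a rational function of $\xi$. Identities for reduced pencils will be identities between these rational functions. This takes care of the removable singularities met in \cite{BM,MB1}.

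Finally, the Hamilton--Jacobi equation of $h=E+V$ separates in a chart $(x^{\alpha})$ of $\Sigma$, orthogonal or not, if and only if the Levi-Civita conditions \cite{LC} hold for all $\alpha\neq\beta$:
\begin{equation}
h_{p_{\alpha}}h_{p_{\beta}}h_{x^{\alpha}x^{\beta}}+h_{x^{\alpha}}h_{x^{\beta}}h_{p_{\alpha}p_{\beta}}-h_{p_{\alpha}}h_{x^{\beta}}h_{x^{\alpha}p_{\beta}}-h_{x^{\alpha}}h_{p_{\beta}}h_{p_{\alpha}x^{\beta}}=0.\label{LC}
\end{equation}
Take the part of (\ref{LC}) that is quadratic in the momenta, and evaluate it at the unique momentum for which all $E_{p_{\alpha}}=1$. We obtain
\begin{equation}
\mathcal{D}_{\alpha\beta}V=0,\qquad\mathcal{D}_{\alpha\beta}=\partial_{\alpha}\partial_{\beta}+\phi_{\alpha\beta}\partial_{\alpha}+\phi_{\beta\alpha}\partial_{\beta},\label{laplace}
\end{equation}
where $\partial_{\alpha}=\partial/\partial x^{\alpha}$ and $\phi_{\alpha\beta}(x)$ is the value of $E_{x^{\beta}}E_{p_{\alpha}p_{\beta}}-E_{p_{\alpha}x^{\beta}}$ at that momentum. The operators $\mathcal{D}_{\alpha\beta}$ are defined in every chart and do not depend on $V$.

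\section{Benenti chains and their potentials}

We work in the regular region, where the eigenvalues $\lambda^{1},\ldots,\lambda^{n}$ of $L$ are real and simple and have independent differentials. The problem is local in $Q$, so we let these eigenvalues identify $Q$ with an open subset of $J_{1}\times\cdots\times J_{n}$, where the $J_{a}$ are pairwise disjoint open intervals. Put $J=\bigcup_{a}J_{a}$ and
\[
\chi(\xi)=\det(\xi I-L)=\xi^{n}+\rho_{1}\xi^{n-1}+\cdots+\rho_{n},\qquad\Delta_{a}=\chi^{\prime}(\lambda^{a}).
\]
The map $\rho=(\rho_{1},\ldots,\rho_{n})$ is a diffeomorphism of $Q$ onto an open subset of $\mathbb{R}^{n}$.

In the canonical coordinates $(\lambda,\mu)$ a Benenti system has the following form \cite{Bl,IMM,BM}, which may be taken as its definition:
\begin{equation}
g=\sum_{a=1}^{n}\frac{\Delta_{a}}{f(\lambda^{a})}(d\lambda^{a})^{2},\qquad H_{r}=-\sum_{a=1}^{n}\frac{\partial\rho_{r}}{\partial\lambda^{a}}\,\frac{f(\lambda^{a})\mu_{a}^{2}+\gamma(\lambda^{a})}{\Delta_{a}}.\label{benenti}
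\end{equation}
Here $r=1,\ldots,n$, the functions $f$ and $\gamma$ are smooth on $J$, and $f$ has no zeros. Their restrictions $f_{a}$, $\gamma_{a}$ to different intervals $J_{a}$ are unrelated, so we are not assuming that the $f_{a}$ are equal. The cotangent lift $N$ of $L$ gives the second Poisson tensor $\theta_{1}=N\theta_{0}=\sum_{a}\lambda^{a}\partial_{\lambda^{a}}\wedge\partial_{\mu_{a}}$. The $H_{r}$ are independent, commute, separate in $(\lambda,\mu)$, and form the quasi-bi-Hamiltonian chain
\begin{equation}
\theta_{0}dH_{r+1}=\theta_{1}dH_{r}+\rho_{r}\theta_{0}dH_{1},\qquad H_{n+1}=0.\label{chain}
\end{equation}

The physical Hamiltonian is $H_{1}=g^{-1}(p,p)+V_{\gamma}$, where
\[
V_{\gamma}=\sum_{a=1}^{n}\frac{\gamma(\lambda^{a})}{\Delta_{a}},\qquad\gamma\in\Gamma=C^{\infty}(J).
\]
We call the $V_{\gamma}$ \emph{Benenti potentials}. The space $\Gamma$ carries its usual Fr\'{e}chet topology, in which polynomials are dense. The potential given by $\gamma=\lambda^{n+j-1}$ is denoted by $V^{(j)}$. Expanding the partial fractions of $1/\chi$ at infinity gives
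\begin{equation}
\frac{1}{\chi(\xi)}=\sum_{j\geq0}V^{(j)}\xi^{-n-j},\qquad V^{(0)}=1,\label{gen}
\end{equation}
and shows that polynomials $\gamma$ of degree less than $n-1$ give $V_{\gamma}=0$.

For a constraint $\Sigma$ we write
\[
h_{\gamma}=H_{1}|_{\mathcal{S}}=E+V_{\gamma}|_{\Sigma},\qquad\zeta_{a}=d(\lambda^{a}|_{\Sigma}),
\]
and we often omit the restriction sign. The covectors $\zeta_{a}$ span $T^{\ast}\Sigma$ at every point.

\section{Reduction $R(\lambda)=u$}

We now introduce the constraints of our classification.

\begin{definition}
A constraint $\Sigma$ of dimension $k$ is \emph{rational of degree} $\ell\geq1$ if on $\Sigma$
\begin{equation}
\chi=C\,\bigl(A^{k}+\sigma_{1}A^{k-1}B+\cdots+\sigma_{k}B^{k}\bigr).\label{plane}
\end{equation}
Here the $\sigma_{j}$ are functions on $\Sigma$, and $A,B,C$ are fixed real polynomials in $\xi$ such that $A$ is monic of degree $\ell$, $C$ is monic of degree $n-k\ell$, $B\neq0$ and $\deg B<\ell$. We put $R=A/B$ and $w=CB^{k}$.
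\end{definition}

The polynomials $A^{k-j}B^{j}$ have different degrees. Thus (\ref{plane}) says that $\rho(\Sigma)$ is an open part of a particular affine $k$-plane, and the $\sigma_{j}$ are coordinates on $\Sigma$. For $\ell=1$ it says that $n-k$ eigenvalues are constant, so that $\Sigma$ is a coordinate submanifold.

\begin{lemma}
\label{fibres}On a rational constraint there are coordinates $u^{1},\ldots,u^{k}$ such that (\ref{factor}) holds. Their ranges $\tilde{J}_{i}$ are pairwise disjoint intervals. There is a partition of $\{1,\ldots,n\}$ into sets $I_{0},I_{1},\ldots,I_{k}$ such that the $\lambda^{a}$ with $a\in I_{0}$ are the roots of $C$, while for $i\geq1$ the $\lambda^{a}$ with $a\in I_{i}$ are the $\ell$ solutions of $R(\lambda)=u^{i}$. At these solutions $wR^{\prime}\neq0$.
\end{lemma}

\begin{proof}
Let $u^{i}$ be the complex roots of $t^{k}+\sigma_{1}t^{k-1}+\cdots+\sigma_{k}$. Then (\ref{factor}) holds. Since $\chi$ has simple roots and $k\geq2$, the $u^{i}$ are distinct and $A,B$ are coprime. Moreover, a root $\lambda$ of $A-u^{i}B$ is simple and is not a root of $B$ or $C$. Thus $w(\lambda)R^{\prime}(\lambda)\neq0$, and $u^{i}=R(\lambda)$ is real. Ordered increasingly, the $u^{i}$ are smooth coordinates.

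Each $\lambda^{a}$ is a root of exactly one factor in (\ref{factor}), and by connectedness it is the same factor on all of $\Sigma$. This defines the partition. For $u\in\tilde{J}_{i}$ the intervals $J_{a}$ containing a root of $A-uB$ are exactly those with $a\in I_{i}$. Hence the $\tilde{J}_{i}$ are disjoint.
\end{proof}

Let $\nu_{i}$ be the momenta conjugate to $u^{i}$, and let $\tilde{\Delta}_{i}=\prod_{j\neq i}(u^{i}-u^{j})$.

\begin{theorem}
\label{reduced}Let $\Sigma$ be a rational constraint. For every $\gamma\in\Gamma$,
\[
h_{\gamma}=\sum_{i=1}^{k}\frac{\tilde{f}(u^{i})\nu_{i}^{2}+\tilde{\gamma}(u^{i})}{\tilde{\Delta}_{i}},
\]
where
\begin{align}
\frac{1}{\tilde{f}(u)}&=\sum_{R(\lambda)=u}\frac{w(\lambda)}{R^{\prime}(\lambda)f(\lambda)},\label{ftilde}\\
\tilde{\gamma}(u)&=\sum_{R(\lambda)=u}\frac{\gamma(\lambda)}{w(\lambda)R^{\prime}(\lambda)}+\sum_{C(c)=0}\frac{\gamma(c)}{C^{\prime}(c)}\,\tau_{c}(u).\label{gtilde}
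\end{align}
Here $\tau_{c}(u)=B(c)^{-k}(R(c)-u)^{-1}$ if $B(c)\neq0$, and $\tau_{c}(u)=A(c)^{-k}u^{k-1}$ if $B(c)=0$. Thus $h_{\gamma}$ is the first Hamiltonian of a Benenti chain on $T^{\ast}\Sigma$ with the tensor $\tilde{L}=\mathrm{diag}(u^{1},\ldots,u^{k})$.
\end{theorem}

\begin{proof}
On $\Sigma$ we have $\chi=w\prod_{j}(R-u^{j})$. Hence for $a\in I_{i}$, $i\geq1$,
\begin{equation}
\Delta_{a}=w(\lambda^{a})R^{\prime}(\lambda^{a})\tilde{\Delta}_{i},\qquad\zeta_{a}=\frac{du^{i}}{R^{\prime}(\lambda^{a})},\label{delta}
\end{equation}
while $\zeta_{a}=0$ for $a\in I_{0}$. By (\ref{benenti}) the induced metric is $\sum_{i}\tilde{\Delta}_{i}(du^{i})^{2}/\tilde{f}(u^{i})$. Its nondegeneracy means that the sum in (\ref{ftilde}) has no zeros.

By (\ref{delta}), the terms of $V_{\gamma}$ with $a\notin I_{0}$ give the first sum in (\ref{gtilde}). For a constant eigenvalue $\lambda^{a}=c$ we have $\Delta_{a}=C^{\prime}(c)\prod_{i}(A(c)-u^{i}B(c))$. The second sum now follows from the identities
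\[
\prod_{i}\frac{1}{t-u^{i}}=\sum_{i}\frac{1}{\tilde{\Delta}_{i}\,(t-u^{i})},\qquad1=\sum_{i}\frac{(u^{i})^{k-1}}{\tilde{\Delta}_{i}}.
\]
The first is used with $t=R(c)$ when $B(c)\neq0$, and the second when $B(c)=0$.
\end{proof}

For $k=n-1$, $A=C=\xi$ and $B=1$ we get $\tilde{f}=f(u)/u$ and $\tilde{\gamma}=(\gamma(u)-\gamma(0))/u$. This is the reduction of \cite{BM}.

The second Poisson tensor of the reduced chain is $\tilde{\theta}_{1}=\sum_{i}u^{i}\partial_{u^{i}}\wedge\partial_{\nu_{i}}$. To obtain it by Dirac reduction, consider near $\mathcal{S}$ the tensor
\[
R(N)\theta_{0}=\sum_{a}R(\lambda^{a})\,\partial_{\lambda^{a}}\wedge\partial_{\mu_{a}}.
\]
It is Poisson and compatible with $\theta_{0}$. If $R$ has a pole at a constant eigenvalue, we replace the corresponding coefficient $R(\lambda^{a})$ by $\lambda^{a}$; this coefficient does not affect the reduction.

\begin{theorem}
\label{pencil}(a) On a rational constraint the Dirac reduction of the pencil $R(N)\theta_{0}-\xi\theta_{0}$ is $\tilde{\theta}_{1}-\xi\tilde{\theta}_{0}$.

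(b) On an arbitrary constraint the Dirac reduction of the original pencil $\theta_{1}-\xi\theta_{0}$ is linear in $\xi$ if and only if the constraint is rational of degree one.
\end{theorem}

\begin{proof}
Put $\omega_{a}=(d\mu_{a}\wedge d\lambda^{a})|_{\mathcal{S}}$.

(a) Comparing the Liouville forms and using (\ref{delta}), we get $\sum_{a\in I_{i}}\mu_{a}\zeta_{a}=\nu_{i}du^{i}$. Hence $\sum_{a\in I_{i}}\omega_{a}=d\nu_{i}\wedge du^{i}$, while $\omega_{a}=0$ for $a\in I_{0}$. The inverse of the pencil therefore restricts to
\[
\sum_{a\notin I_{0}}\frac{\omega_{a}}{R(\lambda^{a})-\xi}=\sum_{i}\frac{d\nu_{i}\wedge du^{i}}{u^{i}-\xi},
\]
and (\ref{dirac}) gives the claim.

(b) In degree one we can take $R=\xi$ and apply (a). Conversely, the inverse of the reduction of $\theta_{1}-\xi\theta_{0}$ is $\sum_{a}\omega_{a}/(\lambda^{a}-\xi)$. At the point $(q,gX)$ of $\mathcal{S}$ we have $\mu_{a}=\Delta_{a}\zeta_{a}(X)/f(\lambda^{a})$. So if $\zeta_{a}\neq0$, then $\mu_{a}$ has a nonzero derivative along the fibre, $\omega_{a}\neq0$, and $\lambda^{a}$ is a pole. The inverse of a linear pencil of skew-symmetric $2k\times2k$ matrices has at most $k$ finite poles, since they are roots of the Pfaffian. Linearity thus implies that exactly $k$ of the $\zeta_{a}$ are nonzero at each point. The set of their indices is then locally constant, so the other $n-k$ eigenvalues are constant on $\Sigma$.
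\end{proof}

Thus the constraints of degree $\ell\geq2$ cannot be found by requiring the original pencil to stay linear.

\begin{remark}
\label{natural}The reduction can be performed in any coordinates $q$, without finding the eigenvalues or the functions $f_{a}$. Eliminating the $\sigma_{j}$ from (\ref{plane}) gives $n-k$ affine equations for the known functions $\rho_{r}(q)$. With their $g$-consequences these define $\mathcal{S}$. The $\sigma_{j}$ are also affine in the $\rho_{r}(q)$. For $\tilde{\chi}=\prod_{i}(t-u^{i})$ we have $(t-\tilde{L}^{\ast})d\tilde{\chi}=\tilde{\chi}\,d\sigma_{1}$, which is the usual companion form
\[
\tilde{L}^{\ast}d\sigma_{j}=d\sigma_{j+1}-\sigma_{j}d\sigma_{1},\qquad\sigma_{k+1}=0.
\]
This determines $\tilde{L}$, hence its cotangent lift and $\tilde{\theta}_{1}$. The other Hamiltonians follow from $h_{\gamma}$ by the reduced form of (\ref{chain}). In particular, the assumption of equal $f_{a}$ made in \cite{BM} is not needed.
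\end{remark}

\begin{remark}
For $\ell\geq2$ the original integrals need not restrict to integrals, in contrast with \cite{BM} and with Moser's constrained systems \cite{Moser}. Take $a\neq b$ in $I_{1}$ and a nonzero function $\psi$ with compact support in $\tilde{J}_{1}$. Choose $\gamma$, supported in $J_{a}\cup J_{b}$, so that on $\Sigma$ the function $\gamma/(wR^{\prime})$ equals $\psi(u^{1})$ at $\lambda^{a}$ and $-\psi(u^{1})$ at $\lambda^{b}$. Then $h_{\gamma}=E$. The potential part of $H_{2}|_{\mathcal{S}}$ is the nonconstant function $(\lambda^{a}-\lambda^{b})\psi(u^{1})/\tilde{\Delta}_{1}$, so $H_{2}|_{\mathcal{S}}$ does not commute with $E$.
\end{remark}

\section{Classification of separability preserving constraints}

We turn to the converse. The first lemma allows us to shrink charts freely.

\begin{lemma}
\label{local}If every nonempty open subset of a constraint $\Sigma$ contains a box that is a rational constraint, then $\Sigma$ is rational.
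\end{lemma}

\begin{proof}
The second fundamental form of $\rho(\Sigma)$ in Euclidean $\mathbb{R}^{n}$ vanishes on a dense set, hence everywhere. Since $\Sigma$ is connected, $\rho(\Sigma)$ lies in one affine $k$-plane. This must be the plane (\ref{plane}) of any of the rational boxes.
\end{proof}

\begin{lemma}
\label{finite}Suppose that $\mathcal{D}_{\alpha\beta}V^{(j)}=0$ on a box of $\Sigma$ for $j=1,\ldots,2n$. Then on this box $\mathcal{D}_{\alpha\beta}(1/\chi)=0$ identically in $\xi$, and $\partial_{\alpha}\lambda^{a}\,\partial_{\beta}\lambda^{a}=0$ for every $a$.
\end{lemma}

\begin{proof}
The expression
\[
\chi^{3}\,\mathcal{D}_{\alpha\beta}(1/\chi)=2\,\partial_{\alpha}\chi\,\partial_{\beta}\chi-\chi\,\mathcal{D}_{\alpha\beta}\chi
\]
is a polynomial in $\xi$. By (\ref{gen}) we have $\mathcal{D}_{\alpha\beta}(1/\chi)=O(\xi^{-3n-1})$, so this polynomial tends to zero at infinity and therefore vanishes. Its value at $\xi=\lambda^{a}$ is $2\Delta_{a}^{2}\,\partial_{\alpha}\lambda^{a}\,\partial_{\beta}\lambda^{a}$.
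\end{proof}

Suppose that the coordinate indices of a box in $\Sigma$ are divided into nonempty blocks $K_{1},\ldots,K_{s}$, and the eigenvalue indices into sets $I_{0},I_{1},\ldots,I_{s}$. We call the box \emph{split} if, for $\alpha\in K_{i}$, the derivative $\partial_{\alpha}\lambda^{a}$ vanishes nowhere when $a\in I_{i}$ and vanishes identically when $a\notin I_{i}$. The sets $I_{1},\ldots,I_{s}$ are then nonempty, because the $\zeta_{a}$ span $T^{\ast}\Sigma$. The next lemma is the source of the rational function.

\begin{lemma}
\label{key}On a split box with $s\geq2$, join $i\neq j$ by an edge if $\mathcal{D}_{\alpha\beta}(1/\chi)$ vanishes identically for all $\alpha\in K_{i}$, $\beta\in K_{j}$. If the resulting graph is connected, then $s=k$ and the box is a rational constraint.
\end{lemma}

\begin{proof}
Write $\chi=CP_{1}\cdots P_{s}$ with $P_{i}=\prod_{a\in I_{i}}(\xi-\lambda^{a})$. The polynomial $C$ has constant coefficients, and $P_{i}$ depends only on the coordinates of the block $K_{i}$. For $\alpha\in K_{i}$ and $a\in I_{i}$,
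\[
(\partial_{\alpha}P_{i})(\lambda^{a})=-P_{i}^{\prime}(\lambda^{a})\,\partial_{\alpha}\lambda^{a}\neq0.
\]
Thus $P_{i}/\partial_{\alpha}P_{i}$ is a fraction in lowest terms. It has a pole at infinity, because $P_{i}$ is monic.

Let $i$ and $j$ be joined, and let $\alpha\in K_{i}$, $\beta\in K_{j}$. By (\ref{laplace}), the equation $\mathcal{D}_{\alpha\beta}(1/\chi)=0$ is equivalent to
\[
\phi_{\beta\alpha}\frac{P_{i}}{\partial_{\alpha}P_{i}}+\phi_{\alpha\beta}\frac{P_{j}}{\partial_{\beta}P_{j}}=1.
\]
Neither fraction is constant in $\xi$, so neither coefficient can vanish at any point. Hence
\[
\frac{P_{i}}{\partial_{\alpha}P_{i}}=\frac{\partial_{\beta}P_{j}-\phi_{\alpha\beta}P_{j}}{\phi_{\beta\alpha}\,\partial_{\beta}P_{j}}.
\]
Both sides are in lowest terms, so the numerators and the denominators agree up to a common scalar factor. It follows that
\[
\mathrm{span}(P_{i},\partial_{\alpha}P_{i})=\mathrm{span}(P_{j},\partial_{\beta}P_{j})\subset\mathbb{R}[\xi].
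\]
The left side depends only on $\alpha$ and the coordinates of $K_{i}$, and the right side only on $\beta$ and the coordinates of $K_{j}$. So both equal a fixed two-dimensional space. Since the graph is connected, this space is the same for all blocks.

Choose a basis $A,B$ of this space with $A$ monic and $\deg B<\deg A$. As $P_{i}$ is monic and $\deg P_{i}>\deg\partial_{\alpha}P_{i}$, we have $P_{i}=A-u^{i}B$ for a smooth function $u^{i}$. The immersion $\rho$ of the box thus factors through $(u^{1},\ldots,u^{s})$. This forces $s=k$, and (\ref{plane}) follows.
\end{proof}

\begin{theorem}
\label{main}For a constraint $\Sigma$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\Sigma$ is rational.
\item[(ii)] All the $h_{\gamma}$, $\gamma\in\Gamma$, are first Hamiltonians of Benenti chains on $T^{\ast}\Sigma$ with one and the same tensor $\tilde{L}$.
\item[(iii)] Every point of $\Sigma$ lies in a chart, not assumed orthogonal, in which the $2n$ Hamiltonians $E+V^{(1)},\ldots,E+V^{(2n)}$ separate.
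\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{reduced} shows that (i) implies (ii), and (ii) implies (iii).

Assume (iii). In any nonempty open subset of $\Sigma$ take a box of separation coordinates, and shrink it with respect to the functions $\partial_{\alpha}\lambda^{a}$. By (\ref{laplace}) and Lemma \ref{finite}, each eigenvalue depends on at most one coordinate, and $\mathcal{D}_{\alpha\beta}(1/\chi)=0$ for all $\alpha\neq\beta$. So the box is split into $k$ blocks and its graph is complete. Lemmas \ref{key} and \ref{local} give (i).
\end{proof}

Apart from the nondegeneracy of the induced metric, the answer does not depend on $f$. The constraints through a given point are easy to list.

\begin{corollary}
\label{count}(a) If $k>n/2$, the only constraints satisfying the conditions of Theorem \ref{main} are coordinate submanifolds.

(b) Let $g$ be positive definite and $q\in Q$. The germs at $q$ of $k$-dimensional constraints satisfying these conditions correspond bijectively to the unordered collections of disjoint nonempty sets $I_{1},\ldots,I_{k}\subset\{1,\ldots,n\}$ of equal size for which the polynomials $P_{i}=\prod_{a\in I_{i}}(\xi-\lambda^{a}(q))$ lie on one affine line. In particular, exactly
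\[
\frac{1}{2}\sum_{1\leq\ell\leq n/2}\frac{n!}{(\ell!)^{2}\,(n-2\ell)!}
\]
such surfaces pass through each point, and $\binom{n}{2}$ of them are coordinate surfaces.
\end{corollary}

\begin{proof}
Part (a) follows from $k\ell\leq n$. In (b), a rational germ determines the sets $I_{i}$ as the classes of proportional nonzero $\zeta_{a}$, and the $P_{i}$ lie on the line $\{A-uB\}$. Conversely, collinear $P_{i}$ determine this line and $C$, and hence the plane (\ref{plane}). The preimage of this plane under $\rho$ is a $k$-dimensional submanifold through $q$. For $k=2$ collinearity is automatic.
\end{proof}

\section{Polynomial integrals on the remaining constraints}

Theorem \ref{main} leaves some possibilities open. The separation coordinates might depend on the potential, integrals of higher degree might appear, or a part of the integrals might survive. We now exclude these possibilities for generic potentials.

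Fix $m\geq0$. For a nonempty connected open set $\Omega\subset\Sigma$, let $\mathcal{I}(\gamma,\Omega)$ be the space of first integrals of $h_{\gamma}$ on $T^{\ast}\Omega$ that are polynomials of degree at most $m$ in the momenta. We use prolongation and semicontinuity, as Kruglikov and Matveev \cite{KM} did for generic metrics. Here, however, the metric is fixed and only $n$ functions of one variable may be varied.

\begin{lemma}
\label{prolong}(a) The dimension of $\mathcal{I}(\gamma,\Omega)$ is bounded in terms of $k$ and $m$. An element that vanishes over a nonempty open subset of $\Omega$ is zero.

(b) For a box $U$, let $\Gamma(U)$ be the set of $\gamma$ for which $\dim\mathcal{I}(\gamma,U)$ takes its minimal value $\delta(U)$. Then $\Gamma(U)$ is open and dense in $\Gamma$. It contains almost every point of each finite-dimensional affine subspace that it meets.
\end{lemma}

\begin{proof}
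The homogeneous parts $F_{j}$ of an integral $F$ satisfy
\[
\{F_{j},E\}=-\{F_{j+2},V_{\gamma}\}.
\]
Differentiate this equation $j$ times in $x$. The resulting system can be solved for all derivatives of order $j+1$ of the coefficients of $F_{j}$. This is the finite type property of the Killing equation \cite[\S 3]{KM}. Indeed, with $v^{\alpha}=E_{p_{\alpha}}$, the symbol of the system is the operator $\sum v^{\alpha}\partial/\partial y^{\alpha}$ on polynomials of degree $j+1$ in $y$ and degree $j$ in $v$. It is an $\mathfrak{sl}_{2}$ raising operator acting on weight $-1$, and so it is injective.

Let $\Psi_{F}$ be the vector of all derivatives of order at most $j$ of the coefficients of $F_{j}$, for $j=0,\ldots,m$. We have shown that in any chart $\partial_{\alpha}\Psi_{F}=M_{\alpha}\Psi_{F}$, where the matrices $M_{\alpha}(x)$ are affine in finitely many derivatives of $V_{\gamma}$. Uniqueness for linear differential equations gives (a).

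For (b), fix $x_{0}\in U$ and solve this system along the segments starting at $x_{0}$, with an arbitrary initial value $\psi$. The undifferentiated components of the solution define a polynomial $F^{\psi}$ on $T^{\ast}U$. The map $F\mapsto\Psi_{F}(x_{0})$ identifies $\mathcal{I}(\gamma,U)$ with the set of $\psi$ such that $\{F^{\psi},h_{\gamma}\}=0$ and $\Psi_{F^{\psi}}(x_{0})=\psi$. This is a family of linear equations for $\psi$. Their coefficients are continuous in $\gamma$ and analytic on finite-dimensional affine subspaces of $\Gamma$. The rank is maximal exactly where some minor of the maximal attained size is nonzero. This gives openness and the last statement. Density follows by joining any $\gamma$ to a point of $\Gamma(U)$ by a line.
\end{proof}

Call $\gamma_{0}$ \emph{stable} on a box $U$ if $\dim\mathcal{I}(\gamma_{0},\Omega)=\delta(U)$ for every nonempty connected open $\Omega\subset U$. Stability implies the following \emph{extension property}. If $V_{\gamma}=V_{\gamma_{0}}$ on such a set $\Omega$, then each $F\in\mathcal{I}(\gamma_{0},U)$ agrees over $\Omega$ with an element of $\mathcal{I}(\gamma,U)$. Indeed, the restriction map $\mathcal{I}(\gamma,U)\rightarrow\mathcal{I}(\gamma_{0},\Omega)$ is injective and its source has dimension at least $\delta(U)$, so it is onto.

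We apply this property to steep walls and steps, a device familiar from the theory of systems with impacts \cite{KT}. Where $\zeta_{a}\neq0$, introduce on the fibre of $T^{\ast}\Sigma$ the linear function and the rational vector field
\[
v_{a}(p)=2\langle\zeta_{a},p\rangle,\qquad Y_{a}=\frac{1}{v_{a}}\,\partial_{\zeta_{a}},
\]
where $\partial_{\zeta_{a}}$ is the derivative along the fibre in the direction $\zeta_{a}$. Since $Y_{a}E=1$, the flow $T_{a}^{t}$ of $Y_{a}$ shifts $p$ by a multiple of $\zeta_{a}$ and increases $E$ by $t$. Direct differentiation gives
\begin{equation}
[Y_{a},Y_{b}]=\frac{2\langle\zeta_{a},\zeta_{b}\rangle}{v_{a}v_{b}}\,(Y_{a}-Y_{b}).\label{comm}
\end{equation}

\begin{lemma}
\label{steps}Let $\gamma_{0}$ be stable on $U$, let $F\in\mathcal{I}(\gamma_{0},U)$, and let $G$ be the restriction of $F$ to the fibre over a point $x_{0}\in U$.

(a) If $\langle\zeta_{a},\zeta_{a}\rangle\neq0$ at $x_{0}$, then $G$ is invariant under the orthogonal reflection along $\zeta_{a}$.

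(b) If $\langle\zeta_{a},\zeta_{b}\rangle\neq0$ at $x_{0}$, then $Y_{a}G=Y_{b}G$.
\end{lemma}

\begin{proof}
We begin with (b). If $\zeta_{a}$ and $\zeta_{b}$ are proportional, then $Y_{a}=Y_{b}$. Otherwise, choose coordinates $z$ centred at $x_{0}$ with $z^{1}=\lambda^{a}-\lambda^{a}(x_{0})$ and $z^{2}=\lambda^{b}-\lambda^{b}(x_{0})$. Let $\eta_{1},\eta_{2}$ be smooth functions on $\mathbb{R}$ that vanish on $(-\infty,0]$. For $\varepsilon>0$ the function
\[
V_{\varepsilon}=V_{\gamma_{0}}+\frac{\Delta_{a}(x_{0})}{\Delta_{a}}\,\eta_{1}(z^{1}/\varepsilon)+\frac{\Delta_{b}(x_{0})}{\Delta_{b}}\,\eta_{2}(z^{2}/\varepsilon)
\]
is a Benenti potential. It equals $V_{\gamma_{0}}$ on the part $\Omega$ of a small coordinate ball where $z^{1}<0$ and $z^{2}<0$. By the extension property, $E+V_{\varepsilon}$ has an integral $F^{\varepsilon}$ on $T^{\ast}U$, of degree at most $m$, that equals $F$ over $\Omega$.

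Put $z=\varepsilon y$ and rescale time by $\varepsilon$. As $\varepsilon\rightarrow0$, Hamilton's equations converge on compact sets, with all derivatives, to those of
\begin{equation}
E(x_{0},p)+\eta_{1}(y^{1})+\eta_{2}(y^{2}).\label{limit}
\end{equation}
In this system $\dot{y}^{1}=v_{a}$ and $\dot{y}^{2}=v_{b}$. Suppose that its trajectory through $(y,p)$ also passes through a point $(\bar{y},\bar{p})$ with $\bar{y}^{1}<0$ and $\bar{y}^{2}<0$. Conservation of $F^{\varepsilon}$ and continuous dependence of trajectories on parameters then give
\begin{equation}
\lim_{\varepsilon\rightarrow0}F^{\varepsilon}(\varepsilon y,p)=G(\bar{p}).\label{scatter}
\end{equation}

Take $\eta_{1}=t_{1}\eta$ and $\eta_{2}=t_{2}\eta$, where $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Fix $y$ with $y^{1}=y^{2}=2$. Choose momenta $p^{\prime}$ and $p^{\prime\prime}$ at which $(v_{a},v_{b})$ equals $(3,1)$ and $(1,3)$, respectively. For $t_{1}=t_{2}=0$ the trajectory through $(y,p^{\prime})$, followed backwards, crosses the strip $0\leq y^{1}\leq1$ during the time interval $[1/3,2/3]$, and the strip $0\leq y^{2}\leq1$ during $[1,2]$. For small $t_{1},t_{2}$ and $p$ near $p^{\prime}$ the strips are still crossed one at a time and in this order. In the first strip the force is parallel to $\zeta_{a}$ and $E$ increases by $t_{1}$. In the second the force is parallel to $\zeta_{b}$ and $E$ increases by $t_{2}$. Hence $\bar{p}=T_{b}^{t_{2}}T_{a}^{t_{1}}p$. For $p$ near $p^{\prime\prime}$ the order is reversed, and $\bar{p}=T_{a}^{t_{1}}T_{b}^{t_{2}}p$.

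By (\ref{scatter}), the polynomials $F^{\varepsilon}(\varepsilon y,\cdot)$ converge on an open set. Their degrees are bounded, so they converge everywhere to a polynomial. This polynomial equals $G\circ T_{b}^{t_{2}}T_{a}^{t_{1}}$ near $p^{\prime}$ and $G\circ T_{a}^{t_{1}}T_{b}^{t_{2}}$ near $p^{\prime\prime}$. For small $t_{1},t_{2}$ both functions are analytic on a connected neighbourhood of the segment $[p^{\prime},p^{\prime\prime}]$, so they coincide there. Differentiating in $t_{1}$ and $t_{2}$ at zero gives $[Y_{a},Y_{b}]G=0$ on an open set, and hence identically. Now (b) follows from (\ref{comm}).

For (a), use the same construction with $z^{1}$ and $\eta_{1}$ only. Then $\Omega$ is a half-ball, and (\ref{scatter}) holds whenever $\bar{y}^{1}<0$. In (\ref{limit}) we have $\ddot{y}^{1}=-2\langle\zeta_{a},\zeta_{a}\rangle\eta_{1}^{\prime}(y^{1})$. Choose $\eta_{1}$ so that $\langle\zeta_{a},\zeta_{a}\rangle\eta_{1}$ has positive derivative on $(0,\infty)$ and tends to infinity. A trajectory that starts with $y^{1}<0$ and $v_{a}(p)>0$ then returns to $y^{1}<0$. Its final momentum $\bar{p}$ differs from $p$ by a multiple of $\zeta_{a}$ and satisfies $v_{a}(\bar{p})=-v_{a}(p)$. So $\bar{p}$ is the reflection of $p$, and (\ref{scatter}) gives $G(p)=G(\bar{p})$.
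\end{proof}

\begin{theorem}
\label{nothing}Let $\Sigma$ be a constraint that is not rational.

(a) For all $\gamma$ in a countable intersection of open dense subsets of $\Gamma$, every first integral of $h_{\gamma}$ on $T^{\ast}\Sigma$ that is polynomial in the momenta is a polynomial in $h_{\gamma}$ with constant coefficients.

(b) For each $m$ and all sufficiently large $M$, the same holds for the integrals of degree at most $m$ of $E+\sum_{j=1}^{M}c_{j}V^{(j)}$, for almost all $(c_{1},\ldots,c_{M})\in\mathbb{R}^{M}$.
\end{theorem}

\begin{proof}
\emph{Step 1: a split box.} By Lemma \ref{local} there is a nonempty open subset of $\Sigma$ that contains no rational box. Take a box in it, and shrink it with respect to all $\zeta_{a}$ and all $\langle\zeta_{a},\zeta_{b}\rangle$. Let $I_{0}$ be the set of $a$ with $\zeta_{a}=0$. Call two of the other indices adjacent if $\langle\zeta_{a},\zeta_{b}\rangle\neq0$, and let $I_{1},\ldots,I_{s}$ be the connected components for this relation.

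The spaces $W_{i}=\mathrm{span}\{\zeta_{a}:a\in I_{i}\}$ are mutually orthogonal and span $T^{\ast}\Sigma$. Therefore they are nondegenerate and their sum is direct. Their dimensions are lower semicontinuous and add up to $k$, so they are constant.

Near a point, take as the coordinates of a block $K_{i}$ some eigenvalues $\lambda^{a}$, $a\in I_{i}$, whose differentials form a basis of $W_{i}$. All the $\lambda^{a}$ with $a\in I_{i}$ depend on this block only. After a generic linear change inside each block, their partial derivatives in that block are nonzero at the point. We obtain a split box on which $E=E_{1}+\cdots+E_{s}$, where $E_{i}$ is a nondegenerate quadratic form in the momenta of the block $K_{i}$.

\emph{Step 2: a generic potential.} Fix $m$. Among the sub-boxes of this box choose $U$ with the largest $\delta(U)$. By Lemma \ref{prolong}(a) this is possible, and $\delta(U^{\prime})=\delta(U)$ for every sub-box $U^{\prime}\subset U$. Fix a countable base of the topology of $U$ consisting of sub-boxes. By Lemma \ref{prolong}(b) and Baire's theorem, there is a $\gamma_{0}$ with the following two properties for every $U^{\prime}$ in this base:
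\begin{itemize}
\item $\gamma_{0}\in\Gamma(U^{\prime})$;
\item if $\mathcal{D}_{\alpha\beta}V_{\gamma_{0}}=0$ on $U^{\prime}$, then $\mathcal{D}_{\alpha\beta}V_{\gamma}=0$ on $U^{\prime}$ for all $\gamma\in\Gamma$.
\end{itemize}
The second property only excludes countably many proper closed subspaces of $\Gamma$. The first, together with the injectivity of restriction, shows that $\gamma_{0}$ is stable on $U$. Put $h=h_{\gamma_{0}}$ and let $F\in\mathcal{I}(\gamma_{0},U)$.

\emph{Step 3: the form of $F$.} By Lemma \ref{steps}(b), $Y_{a}F$ is the same for all $a\in I_{i}$. So the differential of $F$ along $W_{i}$ is proportional to that of $E_{i}$ on a dense set, and $F$ is annihilated by $\mathfrak{so}(W_{i})$. If $\dim W_{i}\geq2$, it follows that $F$ depends on the momenta of $K_{i}$ only as a polynomial in $E_{i}$. If $\dim W_{i}=1$, the same follows from Lemma \ref{steps}(a). Thus
\[
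F=\Phi(x,E_{1},\ldots,E_{s}),
\]
with $\Phi$ polynomial in the $E_{i}$. Put $\kappa_{i}=\partial\Phi/\partial E_{i}$. For $\alpha\in K_{i}$ we have $F_{p_{\alpha}}=\kappa_{i}h_{p_{\alpha}}$. Define
\[
r_{\alpha}=F_{x^{\alpha}}-\kappa_{i}h_{x^{\alpha}}=\Phi_{x^{\alpha}}-\kappa_{i}\,\partial_{\alpha}V_{\gamma_{0}}+\sum_{j\neq i}(\kappa_{j}-\kappa_{i})\,\partial_{\alpha}E_{j}.
\]
Then
\[
0=\{F,h\}=\sum_{i=1}^{s}\sum_{\alpha\in K_{i}}h_{p_{\alpha}}r_{\alpha}.
\]
The $i$-th inner sum is odd in the momenta of $K_{i}$ and even in those of each other block. So every inner sum vanishes, as in the case of diagonal quadratic integrals (cf. \cite{AM}). Moreover, the $r_{\alpha}$ with $\alpha\in K_{i}$ are invariant under the full orthogonal group of $W_{i}$, and the orbit of a nonzero vector under this group spans $W_{i}$. Applying the group to the $i$-th sum therefore gives $r_{\alpha}=0$. We have proved that
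\begin{equation}
F_{x^{\alpha}}=\kappa_{i}h_{x^{\alpha}},\qquad F_{p_{\alpha}}=\kappa_{i}h_{p_{\alpha}},\qquad\alpha\in K_{i}.\label{blocks}
\end{equation}

\emph{Step 4: all $\kappa_{i}$ coincide.} Suppose that they do not. By shrinking we find a box $U^{\prime}$ of the base on which each difference $\kappa_{i}-\kappa_{j}$ is either identically zero or a nonzero polynomial on every fibre, and the second case occurs. The pairs $i,j$ of the second kind form a complete multipartite graph with at least two parts. Such a graph is connected.

Take such a pair, and let $\alpha\in K_{i}$, $\beta\in K_{j}$. For $z\in\{x^{\alpha},p_{\alpha}\}$ and $z^{\prime}\in\{x^{\beta},p_{\beta}\}$, cross-differentiation of (\ref{blocks}) gives
\[
(\kappa_{i}-\kappa_{j})\,h_{zz^{\prime}}=(\kappa_{j})_{z}\,h_{z^{\prime}}-(\kappa_{i})_{z^{\prime}}\,h_{z}.
\]
Contract this with the vectors $h_{p_{\alpha}}\partial_{x^{\alpha}}-h_{x^{\alpha}}\partial_{p_{\alpha}}$ and $h_{p_{\beta}}\partial_{x^{\beta}}-h_{x^{\beta}}\partial_{p_{\beta}}$. Both annihilate $h$, so the right side disappears and we obtain (\ref{LC}) for the pair $\alpha,\beta$. Hence $\mathcal{D}_{\alpha\beta}V_{\gamma_{0}}=0$ on $U^{\prime}$. By Step 2 and Lemma \ref{finite}, $\mathcal{D}_{\alpha\beta}(1/\chi)=0$ on $U^{\prime}$. Lemma \ref{key} now shows that $U^{\prime}$ is rational, contrary to Step 1.

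\emph{Step 5: conclusion.} Since all $\kappa_{i}$ coincide, $\Phi$ is a polynomial in $E$. So we can write $F=\sum_{j}a_{j}(x)h^{j}$. By (\ref{blocks}), $\sum_{j}(\partial_{\alpha}a_{j})h^{j}=0$, and the $a_{j}$ are constant. Thus $\delta(U)=\lfloor m/2\rfloor+1$.

For every $\gamma$ in the open dense set $\Gamma(U)$, the space $\mathcal{I}(\gamma,U)$ is therefore spanned by powers of $h_{\gamma}$. By Lemma \ref{prolong}(a), so is $\mathcal{I}(\gamma,\Sigma)$. Intersecting these sets over all $m$ proves (a).

The set $\Gamma(U)$ contains a polynomial. By Lemma \ref{prolong}(b), for large $M$ it contains almost every polynomial of degree at most $n+M-1$. Up to additive constants, the corresponding potentials are the sums $\sum_{j=1}^{M}c_{j}V^{(j)}$. This proves (b).
\end{proof}

Combining this with Theorem \ref{reduced}, we can add a much weaker condition to the list in Theorem \ref{main}.

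\begin{corollary}
A constraint is rational if and only if every $h_{\gamma}$ has at least one first integral on $T^{\ast}\Sigma$ that is polynomial in the momenta and is not a polynomial in $h_{\gamma}$. The integral and its degree may depend on $\gamma$ in an arbitrary way.
\end{corollary}

\section{Examples}

Our first example is the positive orthant of Euclidean $\mathbb{R}^{n}$ with elliptic coordinates. Let $e_{1}<\cdots<e_{n}$ and $D(\xi)=\prod_{a}(\xi-e_{a})$. Then
\[
L=\mathrm{diag}(e_{1},\ldots,e_{n})-qq^{T},\qquad\chi=D\,\Bigl(1+\sum_{a}\frac{q_{a}^{2}}{\xi-e_{a}}\Bigr),\qquad f=-4D.
\]
For $n\geq3$, Corollary \ref{count}(a) and Theorem \ref{nothing} give a converse to the fact with which we started. If every potential separable in these coordinates admits an additional polynomial integral on a connected hypersurface, then the hypersurface is part of a confocal quadric $\chi(c)=0$.

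In codimension two this is no longer so. For $n=4$, nine rational surfaces pass through each point, and only six are intersections of quadrics of the confocal family. Take $(e_{1},\ldots,e_{4})=(-2,0,1,3)$, so that
\begin{align*}
\rho_{1}&=q_{1}^{2}+q_{2}^{2}+q_{3}^{2}+q_{4}^{2}-2,&\rho_{2}&=-4q_{1}^{2}-2q_{2}^{2}-q_{3}^{2}+q_{4}^{2}-5,\\
\rho_{3}&=3q_{1}^{2}-5q_{2}^{2}-6q_{3}^{2}-2q_{4}^{2}+6,&\rho_{4}&=6q_{2}^{2}.
\end{align*}
The choice $A=\xi^{2}$, $B=C=1$ gives the constraints $\rho_{1}=\rho_{3}=0$, that is,
\[
q_{1}^{2}+q_{2}^{2}+q_{3}^{2}+q_{4}^{2}=2,\qquad6q_{1}^{2}+q_{4}^{2}=2q_{2}^{2}+3q_{3}^{2}.
\]
Here $\sigma_{1}=\rho_{2}$ and $\sigma_{2}=\rho_{4}$. The elliptic coordinates are $\pm\sqrt{u^{1}}$ and $\pm\sqrt{u^{2}}$, with $0<u^{1}<1$ and $4<u^{2}<9$. Formulas (\ref{ftilde}) and (\ref{gtilde}) yield
\[
\tilde{f}(u)=\frac{2u(u-1)(u-4)(u-9)}{3-u},\qquad\tilde{\gamma}(u)=\frac{\gamma(\sqrt{u})-\gamma(-\sqrt{u})}{2\sqrt{u}}.
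\]
The surface itself is classical, being the intersection of a sphere with a quadratic cone. All four elliptic coordinates vary along it, and yet every potential separable in these coordinates remains separable on it.

Our second example is the metric with $f=1$, which underlies the stationary flows of the KdV hierarchy. For $n=3$ it is, up to a constant factor, the metric of the first example in \cite{BM}. By Corollary \ref{count}(a), the surfaces $\chi(c)=0$ are then the only separability preserving ones. Now let $n=2k+1$, and take
\[
A=\xi^{2},\qquad B=1,\qquad C=\xi-c.
\]
For the $J_{a}$ take $k$ positive intervals, their mirror images, and one more interval containing $c$. With $\rho_{0}=1$, the constraints are
\[
\rho_{2j+1}+c\rho_{2j}=0,\qquad j=0,\ldots,k,
\]
and $\sigma_{j}=\rho_{2j}$. Formula (\ref{ftilde}) gives $\tilde{f}=1$. Let $\tilde{V}^{(i)}$ denote the basic potentials (\ref{gen}) of the reduced system. Comparing the two generating functions, we find
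\[
V^{(j)}|_{\Sigma}=\sum_{0\leq2i\leq j}c^{\,j-2i}\,\tilde{V}^{(i)}.
\]
In particular, for $k=3$ the potential $V^{(10)}-cV^{(9)}$ reduces to $\tilde{V}^{(5)}$, which corresponds to $\tilde{\gamma}=u^{7}$. Up to constant factors, the stationary KdV flow considered in \cite{BM} is thus itself a reduction of degree two of a system with seven degrees of freedom.

The same constraints work for unequal $f_{a}$. If $f$ equals a constant $f_{+}$ on the positive intervals and a constant $f_{-}$ on their mirror images, then
\[
\frac{1}{\tilde{f}(u)}=\frac{1}{2}\Bigl(\frac{1}{f_{+}}+\frac{1}{f_{-}}\Bigr)-\frac{c}{2\sqrt{u}}\Bigl(\frac{1}{f_{+}}-\frac{1}{f_{-}}\Bigr),
\]
and the induced metric is nondegenerate where this expression has no zeros.

\section{Conclusions}

The holonomic constraints that preserve the separability of all Benenti potentials are exactly the rational ones. On them the reduced system is again a Benenti chain. It can be computed in the original coordinates for arbitrary $f_{a}$, and its pencil is the Dirac reduction of $R(N)\theta_{0}-\xi\theta_{0}$. On every other constraint a generic Benenti potential has no polynomial integral independent of the energy.

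These results concern the region where the eigenvalues of $L$ are real, simple and independent. Complex eigenvalues, and submanifolds contained in the singular set of the separation coordinates, are not covered. A particular potential may also remain integrable on a constraint that is not rational, and we have not classified such cases. Finally, we do not claim that the number $2n$ in Theorem \ref{main} is the smallest possible.

\begin{thebibliography}{99}
\bibitem{Woj}S. Wojciechowski, ``Integrable one-particle potentials related to the Neumann system and the Jacobi problem of geodesic motion on an ellipsoid'', \emph{Phys. Lett. A} \textbf{107} (1985) 106--111.

\bibitem{Ben}S. Benenti, ``Inertia tensors and St\"{a}ckel systems in the Euclidean spaces'', \emph{Rend. Sem. Mat. Univ. Politec. Torino} \textbf{50} (1992) 315--341.

\bibitem{Bl}M. B\l aszak, ``Bi-Hamiltonian separable chains on Riemannian manifolds'', \emph{Phys. Lett. A} \textbf{243} (1998) 25.

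\bibitem{IMM}A. Ibort, F. Magri, G. Marmo, ``Bihamiltonian structures and St\"{a}ckel separability'', \emph{J. Geom. Phys.} \textbf{33} (2000) 210--228.

\bibitem{BoM}A. V. Bolsinov, V. S. Matveev, ``Geometrical interpretation of Benenti systems'', \emph{J. Geom. Phys.} \textbf{44} (2003) 489--506.

\bibitem{BM}M. B\l aszak, K. Marciniak, ``Separability preserving Dirac reductions of Poisson pencils on Riemannian manifolds'', \emph{J. Phys. A: Math. Gen.} \textbf{36} (2003), arXiv:nlin/0301020.

\bibitem{MB1}K. Marciniak, M. B\l aszak, ``Dirac reduction revisited'', arXiv:nlin/0303014.

\bibitem{BM2}M. B\l aszak, K. Marciniak, ``Dirac reduction of dual Poisson-presymplectic pairs'', arXiv:nlin/0403057.

\bibitem{MB2}K. Marciniak, M. B\l aszak, ``Geometric reduction of Hamiltonian systems'', arXiv:nlin/0503032.

\bibitem{DKV}A. De Sole, V. G. Kac, D. Valeri, ``Dirac reduction for Poisson vertex algebras'', arXiv:1306.6589.

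\bibitem{MP}I. V. Mykytyuk, A. Panasyuk, ``Dirac brackets and reduction of invariant bi-Poisson structures'', arXiv:1605.03382.

\bibitem{Bel}G. V. Belozerov, ``Geodesic flow on an intersection of several confocal quadrics in $\mathbb{R}^{n}$'', \emph{Sb. Math.} \textbf{214} (2023) 897--918.

\bibitem{Dirac}P. A. M. Dirac, ``Generalized Hamiltonian dynamics'', \emph{Can. J. Math.} \textbf{2} (1950) 129--148.

\bibitem{LC}T. Levi-Civita, ``Sulla integrazione della equazione di Hamilton--Jacobi per separazione di variabili'', \emph{Math. Ann.} \textbf{59} (1904) 383--397.

\bibitem{Moser}J. Moser, ``Various aspects of integrable Hamiltonian systems'', in: \emph{Dynamical Systems}, Progr. Math. \textbf{8}, Birkh\"{a}user, Boston, 1980, 233--289.

\bibitem{KM}B. Kruglikov, V. S. Matveev, ``The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta'', \emph{Nonlinearity} \textbf{29} (2016) 1755--1768, arXiv:1510.01493.

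\bibitem{KT}V. V. Kozlov, D. V. Treshchev, \emph{Billiards: A Genetic Introduction to the Dynamics of Systems with Impacts}, Amer. Math. Soc., Providence, 1991.

\bibitem{AM}S. I. Agafonov, V. S. Matveev, ``Integrable geodesic flows with simultaneously diagonalisable quadratic integrals'', arXiv:2403.14319.
\end{thebibliography}
\end{document}
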